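\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{An elementary construction of open books for stable Hamiltonian
  structures in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{{\rm im\,}}
\newcommand{\inn}{{\rm int\,}}
\newcommand{\supp}{{\rm supp\,}}

\begin{document}

\maketitle

\section{Introduction}\label{sec:intro}

Giroux~\cite{Gir} showed that every cooriented contact structure on a
closed 3-manifold has a supporting open book. Cieliebak and Volkov
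asked in~\cite{CV} whether this extends, up to homotopy, to stable
Hamiltonian structures, and in~\cite{CV2} they proved that it does.
Their argument has four main ingredients:

(1) the structure theorem of~\cite{CV}, which cuts the manifold into
contact, flat and integrable regions;

(2) Giroux's theorem;

(3) Pavelescu's braiding theorem~\cite{Pav}, from which they derive a
version of (2) for manifolds with boundary;

(4) a gluing construction over the integrable regions which keeps
track of rotation numbers and cohomology classes.

This paper gives a short proof which needs none of these. It uses no
contact topology, and it treats the whole manifold at once.

\begin{theorem}\label{thm:main}
Let $(\om,\lambda)$ be a stable Hamiltonian structure on a closed
oriented $3$-manifold. Then there is a stable homotopy from
$(\om,\lambda)$ to a stable Hamiltonian structure supported by an open
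book. The homotopy can be chosen arbitrarily $C^0$-small.
\end{theorem}

The first assertion is Theorem 1.1 of~\cite{CV2}.
\medskip

{\bf Definitions. }
We follow the conventions of~\cite{CV2}. Let $M$ be a closed oriented
3-manifold, which we may take to be connected. A closed 2-form $\om$
and a 1-form $\lambda$ make up a {\em stable Hamiltonian structure
(SHS)} if
$$
   \lambda\wedge\om>0 \qquad\text{and}\qquad d\lambda=f\om
   \quad\text{for some }f\in C^\infty(M).
$$
One then says that $\lambda$ {\em stabilizes} $\om$. The {\em Reeb
vector field} $R$ is given by $i_R\om=0$ and $\lambda(R)=1$. A smooth
path of SHS along which $[\om]\in H^2(M;\R)$ does not change is a {\em
stable homotopy}.

An {\em open book} $(B,\pi)$ consists of an oriented link $B$ and a
fibration $\pi:M\setminus B\to S^1$. Each component of $B$ is required
to have a positively oriented tubular neighbourhood $S^1\times D^2$ on
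which $\pi$ is the angular coordinate of $D^2$. The open book {\em
supports} $(\om,\lambda)$ if $\om$ is positive on the fibres, that is,
if $d\pi\wedge\om>0$ on $M\setminus B$. As in~\cite{CV2}, $\lambda$
may have either sign on each component of $B$.
\medskip

{\bf Sketch of proof. }
If $d\lambda=0$, Tischler's argument~\cite{Ti} turns $\lambda$ into a
fibration over $S^1$ transverse to $R$. We reduce the general case to
this one. By a $C^0$-small change of $\lambda$ we concentrate
$d\lambda$ in finitely many thin, disjoint solid tori which are almost
tangent to $R$. This takes two steps. First, recurrence allows us to
make $d\lambda$ a finite sum of standard forms supported in solid
tori, which may overlap (Section~\ref{sec:tubes}). Then we split each
solid torus into many thin ones and move these off each other
(Section~\ref{sec:separate}).

A $C^0$-small exact change of $\om$ makes all Reeb orbits in the thin
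solid tori closed and parallel. Tischler's argument gives a fibration
on the complement, and an explicit formula extends it over the solid
tori as an open book (Section~\ref{sec:proof}). The change of $\om$ is
a stable homotopy because the solid tori are placed in an open set on
which a suitable stabilizing form has locally constant $f$
(Section~\ref{sec:forms}).

We quote only classical results: Poincar\'e duality, the recurrence
and ergodic theorems of Poincar\'e and Birkhoff, general position, and
the $L^p$ estimate for the Laplacian together with the Sobolev
embedding theorem.
\medskip

{\bf Related work. }
The idea of replacing $f$ by a function $\sigma\circ f$ comes
from~\cite{CV}; see also~\cite[Proposition 5.2]{CV2}. We need only a
soft variant, which we prove directly. The closest precedent for our
main idea is the work of Colin, Dehornoy, Hryniewicz and
Rechtman~\cite{CDHR}. For a contact form $\lambda$, they use weighted
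links of periodic orbits approximating $d\lambda$, and the relation
between action and linking~\cite{BHS}, to produce Birkhoff sections.
Cardona and Rechtman~\cite{CR} obtained Birkhoff sections, with
possibly multiply covered boundary, for a $C^1$-dense set of SHS. The
perturbations in~\cite{CDHR,CR} are much finer than ours, but these
works rest on broken book decompositions and hence on embedded contact
homology.

Closing up recurrent orbits to represent homology classes goes back to
Schwartzman~\cite{Sch}; see also~\cite{Su}. The general position
argument in Section~\ref{sec:separate} is in the style of Thurston's
jiggling~\cite{Th} and of Donaldson's successive
perturbations~\cite{Do}. The extension over the solid tori is akin to
the resolution of rational open books in~\cite{BEV}.

\section{Two stabilizing forms}\label{sec:forms}

From now on we fix a SHS $(\om,\lambda)$ with $d\lambda=f\om$ and Reeb
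flow $\phi_t$, and we put $\mu:=\lambda\wedge\om$. Since $i_R\mu=\om$
is closed, $\phi_t$ preserves $\mu$. For every function $h$ we have
$d(h\om)=dh(R)\mu$, so $h\om$ is closed if and only if $h$ is
invariant under $\phi_t$. In particular $f$ is invariant, and
$\sigma(f)\om$ is closed for all $\sigma\in C^\infty(\R)$.

We also fix a Riemannian metric with volume form $\mu$ for which $R$
is a unit normal to $\ker\lambda$. We write $|\cdot|$ for pointwise
norms and $\|\cdot\|$ for $C^0$-norms. As $|\lambda|=|\om|=1$,
\begin{equation}\label{eq:pos}
   \|\lambda'-\lambda\|\le\tfrac13\ \text{ and }\
   \|\om'-\om\|\le\tfrac13
   \qquad\text{imply}\qquad \lambda'\wedge\om'>0.
\end{equation}

This section provides the open set in which the construction takes
place.

\begin{proposition}\label{prop:forms}
For every $\eps>0$ there exist a nonempty open set $W\subset M$,
invariant under $\phi_t$, and $1$-forms $\lambda_1,\lambda_2$ with
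$\|\lambda_i-\lambda\|<\eps$ and $d\lambda_i=f_i\om$, such that
\begin{itemize}
\item $f_1$ is locally constant on $W$;
\item $f_2$ has compact support in $W$.
\end{itemize}
\end{proposition}

The form $\lambda_1$ will give the stable homotopy, and $\lambda_2$
will give the open book. Here and in Section~\ref{sec:separate} we use
the following standard fact.

\begin{lemma}\label{lem:primitive}
Let $\Om_n$ be exact $2$-forms on $M$ such that $\|\Om_n\|$ is bounded
and $\int_M\alpha\wedge\Om_n\to0$ for every smooth $1$-form $\alpha$.
Then $\Om_n=d\beta_n$ for smooth $1$-forms with $\|\beta_n\|\to0$.
\end{lemma}

\begin{proof}
Take $\beta_n:=d^*G\,\Om_n$, where $G$ is the Green operator of the
Hodge Laplacian. The operator $d^*G:L^4\to W^{1,4}$ is bounded (see
e.g.~\cite{Sco}), and the embedding $W^{1,4}\subset C^0$ is compact in
dimension three. By hypothesis $\Om_n\to0$ weakly in $L^4$, so
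$\beta_n\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
All but countably many level sets of $f$ have measure zero. For each
$n$, divide an interval containing $f(M)$ into pieces of length less
than $1/n$ whose endpoints have level sets of measure zero. Let $Z_n$
be a union of disjoint closed intervals centred at these endpoints, so
short that $\mu(f^{-1}(Z_n))<1/n$. Let $Z_n'$ be the union of the
concentric intervals of half the length, and put
$W_n:=M\setminus f^{-1}(Z_n')$. Choose
\begin{itemize}
\item a smooth nondecreasing $\psi_n:\R\to\R$ which fixes the centres
  of these intervals and is locally constant outside $Z_n'$;
\item a smooth $\chi_n:\R\to[0,1]$ which equals $0$ near $Z_n'$ and
  $1$ outside $Z_n$.
\end{itemize}
Define linear operators $L_n$ on $C^\infty(\R)$ either by
$L_n\sigma:=\sigma\circ\psi_n$ or by $L_n\sigma:=\chi_n\sigma$. In
both cases, for fixed $\sigma$ the functions $(L_n\sigma)(f)$ are
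uniformly bounded and converge to $\sigma(f)$ in $L^1(M)$.

Consider the linear map
$$
   \kappa:C^\infty(\R)\to H^2(M;\R),\qquad
   \kappa(\sigma):=[\sigma(f)\om].
$$
We have $\kappa(\id)=[d\lambda]=0$, and pairing with closed 1-forms
shows that $\kappa(L_n\sigma)\to\kappa(\sigma)$ for every $\sigma$.
Pick a finite-dimensional subspace $E\subset C^\infty(\R)$ which
$\kappa$ maps isomorphically onto $\im\kappa$. The maps
$\kappa L_n:E\to\im\kappa$ converge to this isomorphism. Hence for
large $n$ there are $\sigma_n\in E$ with
$\kappa(L_n\sigma_n)=\kappa(L_n\id)$ and $\sigma_n\to0$.

Put $\tau_n:=L_n(\id-\sigma_n)$. The forms $\tau_n(f)\om-d\lambda$ are
exact and uniformly bounded, and they tend to zero in $L^1$. By
Lemma~\ref{lem:primitive}, $\tau_n(f)\om=d(\lambda+\beta_n)$ with
$\|\beta_n\|\to0$. Now fix a large $n$ and put $W:=W_n$. The form
$\lambda+\beta_n$ serves as $\lambda_1$ for the first choice of $L_n$,
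and as $\lambda_2$ for the second.
\end{proof}

\section{Tubes along the Reeb flow}\label{sec:tubes}

Fix $\eps\in(0,1/2)$ and take $W,\lambda_1,\lambda_2$ from
Proposition~\ref{prop:forms}. A {\em tube} is an embedded solid torus
$T=(\R/\ell\Z)\times D\subset W$, where $\ell>0$ and $D\subset\R^2$ is
a closed disc, with positively oriented coordinates $(z,x)$ such that
on $T$
\begin{equation}\label{eq:tube}
   |dx_1\wedge dx_2-\om|<\eps \qquad\text{and}\qquad
   \tfrac12|v|_0<|v|<2|v|_0\quad\text{for all vectors }v\ne0.
\end{equation}
Here $|\cdot|_0$ is the Euclidean norm in the coordinates. A {\em tube
form} is a closed 2-form $\Om=h(x)\,dx_1\wedge dx_2$ on a tube, with
$h\in C^\infty_c(\inn D)$, extended by zero to $M$. The function $h$
may take both signs, so finite sums of tube forms make up a vector
space. For every 1-form $\alpha$ on $T$,
\begin{equation}\label{eq:pairing}
   \int_T\alpha\wedge\Om=\int_Dh(x)
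   \Bigl(\int_{(\R/\ell\Z)\times\{x\}}\alpha\Bigr)dx_1dx_2.
\end{equation}
The conditions~\eqref{eq:tube} are open. So the image of a given tube
under a diffeomorphism sufficiently $C^1$-close to the identity is
again a tube. The result of this section is the following.

\begin{proposition}\label{prop:tubes}
There is a $1$-form $\lambda_3$ on $M$ with
$\|\lambda_3-\lambda_2\|<\eps$ such that $d\lambda_3$ is a finite sum
of tube forms.
\end{proposition}

We first describe a supply of tubes. Call a smooth loop
$\gamma:\R/\ell\Z\to W$ an {\em almost orbit} if
$|\dot\gamma-R|<\eps$ everywhere. By general position, an almost orbit
becomes embedded after a $C^1$-small perturbation fixing $\gamma(0)$.
An embedded almost orbit is the core of a tube. Indeed, frame its
normal bundle by orthogonal vectors $e_1,e_2$ of equal length with
$\mu(\dot\gamma,e_1,e_2)=1$, and use the normal exponential map. Along
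$\gamma$ we get $dx_1\wedge dx_2-\om=i_{\dot\gamma-R}\,\mu$.
Thus~\eqref{eq:tube} holds along $\gamma$, and hence on a thin
neighbourhood.

Almost orbits arise by closing up orbit segments. Let $p\in W$, and
suppose that $q$ and $\phi_\ell(q)$ are both close to $p$ for some
$\ell>2$. Choose a path $c:[-1,1]\to W$ with small velocity such that
$c=\phi_\ell(q)$ near $-1$, $c(0)=p$, and $c=q$ near $1$. Then
\begin{equation}\label{eq:closing}
   \gamma(s):=
   \begin{cases}
      \phi_s(c(s)) & \text{for }s\in[-1,1],\\
      \phi_s(q) & \text{for }s\in[1,\ell-1]
   \end{cases}
\end{equation}
defines a smooth loop $\R/\ell\Z\to W$ through $p$. The difference
$\dot\gamma-R$ equals $d\phi_s(\dot c)$ on $[-1,1]$ and vanishes
elsewhere. So $\gamma$ is an almost orbit as soon as $q$ and
$\phi_\ell(q)$ lie in a small neighbourhood of $p$, which does not
depend on $\ell$. By Poincar\'e's theorem almost every point is
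recurrent, so such $q$ and $\ell$ always exist. Hence {\em every point
of $W$ lies on the core of a tube}.

\begin{lemma}\label{lem:class}
The class of $d\lambda_2$ in $H^2_c(W;\R)$ is represented by a finite
sum of tube forms.
\end{lemma}

\begin{proof}
By Poincar\'e duality, each linear functional on $H^2_c(W;\R)$ is
given by a closed 1-form $\alpha$ on $W$. So we assume that $\alpha$
pairs to zero with all tube forms, and we must show that
$\int_W\alpha\wedge d\lambda_2=0$. By~\eqref{eq:pairing}, $\alpha$
integrates to zero over every embedded almost orbit, and hence over
every almost orbit.

Let $q\in W$ be recurrent, with $\phi_{\ell_k}(q)\to q$ and
$\ell_k\to\infty$. The loop~\eqref{eq:closing} for $p=q$ and
$\ell=\ell_k$ is homotopic in $W$ to the orbit segment from $q$ to
$\phi_{\ell_k}(q)$ followed by the short path $c$. Therefore
$$
   \int_0^{\ell_k}\alpha(R)(\phi_s(q))\,ds\longrightarrow0.
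$$
Since $f_2$ is invariant and has compact support in $W$, the function
$f_2\,\alpha(R)$ is smooth on $M$, and its Birkhoff time average
vanishes almost everywhere. The ergodic theorem gives
$\int_W\alpha\wedge d\lambda_2=\int_Mf_2\,\alpha(R)\,\mu=0$.
\end{proof}

\begin{lemma}\label{lem:exact}
Every $1$-form $\beta$ with compact support in $W$ is a uniform limit
of $1$-forms whose differentials are finite sums of tube forms.
\end{lemma}

\begin{proof}
For $p\in W$ take a tube form $\Om$ with $\Om_p\ne0$. Moving it by a
$C^1$-small diffeomorphism fixing $p$, we get a second tube form
$\Om'$ whose kernel at $p$ is a different line. The annihilators of
the two lines span $T_p^*M$. So near $p$ the bundle map
$(X,X')\mapsto i_X\Om+i_{X'}\Om'$ is onto $T^*M$. Using a partition of
unity, we can therefore write $\beta$ as a finite sum
$\sum_ji_{X_j}\Om_j$ with tube forms $\Om_j$ and smooth vector fields
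$X_j$. Let $\Phi^s_j$ be the flow of $X_j$ and put
$$
   \beta_t:=\sum_j\frac1t\int_0^t(\Phi_j^s)^*i_{X_j}\Om_j\,ds.
$$
Then $\beta_t\to\beta$ uniformly as $t\to0$. By Cartan's formula,
$$
   d\beta_t=\sum_j\frac1t\Bigl((\Phi_j^t)^*\Om_j-\Om_j\Bigr),
$$
which is a finite sum of tube forms for small $t>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tubes}]
By Lemma~\ref{lem:class} there is a 1-form $\beta$ with compact
support in $W$ such that $d(\lambda_2-\beta)$ is a finite sum of tube
forms. Put $\lambda_3:=\lambda_2-\beta+\beta_t$, with $\beta_t$ as in
the proof of Lemma~\ref{lem:exact} and $t$ small.
\end{proof}

\section{Separating the tubes}\label{sec:separate}

The tubes in Proposition~\ref{prop:tubes} may overlap. We now trade
them for a large number of thin disjoint ones.

\begin{proposition}\label{prop:separate}
For every sufficiently small $\rho>0$ there exist a $1$-form
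$\lambda_4$ on $M$ with $\|\lambda_4-\lambda_3\|<\eps$ and a nonempty
finite family of pairwise disjoint solid tori
$$
   U_i=(\R/\ell_i\Z)\times\{|w|\le4\rho\}\subset W,
$$
with positively oriented coordinates $(z,w)$, such that
\begin{itemize}
\item $d\lambda_4$ is supported in the union of the sets
  $\{|w|<\rho\}\subset U_i$;
\item on each $U_i$ we have $|dw_1\wedge dw_2-\om|\le5\eps$, and the
  Riemannian and Euclidean lengths of vectors agree up to a factor
  $4$.
\end{itemize}
\end{proposition}

Write $d\lambda_3=\sum_{j=1}^J\Om_j$, where
$\Om_j=h_j(x)\,dx_1\wedge dx_2$ on the tube
$T_j=(\R/\ell_j\Z)\times D_j$. By allowing $h_j=0$ we may assume
$J\ge1$. Choose closed discs $D_j'\subset\inn D_j$ with
$\supp h_j\subset\inn D_j'$. All constants in this section may depend
on these data and on $\eps$, but not on the small parameter $\delta$.

\begin{lemma}\label{lem:separate}
There is a constant $c\in(0,1]$ with the following property. For every
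sufficiently small $\delta>0$ there are smooth maps
$$
   u_{j,p}:\R/\ell_j\Z\to\R^2,\qquad
   1\le j\le J,\quad p\in\delta\Z^2\cap D_j',
$$
with $|u_{j,p}|\le\delta/4$ and $|u_{j,p}'|\le\eps$, such that any two
of the curves
$$
   \gamma_{j,p}:=\{x=p+u_{j,p}(z)\}\subset T_j
$$
have distance at least $c\delta$ in $M$.
\end{lemma}

\begin{proof}
The curves $\gamma_{j,p}$ stay a definite distance away from $\p T_j$.
So near them, distances of order $\delta$ in $M$ agree up to a factor
$2$ with Euclidean distances in $T_j$. In particular, two curves with
the same $j$ are automatically $\delta/4$ apart. We argue by induction
on $j$. Let $\Gamma$ be the union of the curves already chosen in
$T_1,\dots,T_{j-1}$. It is enough to choose, for each $p$ separately,
a curve $\gamma_{j,p}$ whose distance from $\Gamma$ is at least a
positive constant times $\delta$.

Divide $\R/\ell_j\Z$ into an even number of consecutive intervals
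$I_k$ of length between $\delta$ and $2\delta$. We first treat a
single interval.
\smallskip

{\bf Claim. }{\em For each $a\in(0,1/4]$ there is an $s(a)>0$,
independent of $\delta,p,k$, with the following property. If
$u_0:\R/\ell_j\Z\to\R^2$ satisfies $|u_0|\le\delta/4$ and
$|u_0'|\le1$, then for some $v\in\R^2$ with $|v|<a\delta$ the arc
$\{x=p+u_0(z)+v,\ z\in I_k\}$ has distance at least $s(a)\delta$ from
$\Gamma$.}
\smallskip

Let $\Gamma_k$ be the part of $\Gamma$ within distance $\delta$ of
$I_k\times\{|x-p|\le\delta\}$. It has diameter $O(\delta)$. So it
meets a bounded number of the curves from each earlier tube, and it
meets each of them within an arc of length $O(\delta)$. Hence there is
a constant $K$ such that, for every $s\in(0,1]$, the set $\Gamma_k$ is
a union of at most $K/s$ sets of diameter at most $s\delta$.

In this region the map $P(z,x):=x-p-u_0(z)$ is $4$-Lipschitz for the
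distance of $M$, and it equals $v$ on the arc. If the arc comes closer
than $s\delta$ to $\Gamma$, then $v$ lies within $4s\delta$ of
$P(\Gamma_k)$. All such $v$ are covered by at most $K/s$ discs of
radius $8s\delta$, of total area at most $64\pi Ks\delta^2$. For
$s<a^2/(64K)$ these discs cannot cover $\{|v|<a\delta\}$. This proves
the claim.
\smallskip

Choose functions $b_k:\R/\ell_j\Z\to[0,1]$ which equal $1$ on $I_k$,
are supported within distance $\delta/3$ of $I_k$, and satisfy
$|b_k'|\le4/\delta$. Those whose indices have the same parity have
disjoint supports. Put $a:=\eps/8$ and $a':=\min(a,s(a)/4)$. For even
$k$, apply the claim with $a$ and the zero map to get vectors $v_k$,
and put $u_0:=\sum_{k\text{ even}}b_kv_k$. For odd $k$, apply it with
$a'$ and this $u_0$ to get vectors $v_k$. Then
$$
   u_{j,p}:=u_0+\sum_{k\text{ odd}}b_kv_k
$$
satisfies $|u_{j,p}|\le2a\delta\le\delta/4$ and
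$|u_{j,p}'|\le8a=\eps$. Over the odd intervals, $\gamma_{j,p}$ has
distance at least $s(a')\delta$ from $\Gamma$. Over the even ones the
distance is at least $s(a)\delta-2a'\delta\ge s(a)\delta/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
Apply Lemma~\ref{lem:separate} with $\delta:=20\rho/c$. Around
$\gamma_{j,p}$ we use the coordinates $z$ and $w:=x-p-u_{j,p}(z)$, and
we put $U_{j,p}:=\{|w|\le4\rho\}\subset T_j$. This solid torus lies
within distance $8\rho<c\delta/2$ of $\gamma_{j,p}$, so the $U_{j,p}$
are pairwise disjoint. The second property in the proposition follows
from~\eqref{eq:tube} and $|u_{j,p}'|\le\eps$.

Let $m_{j,p}=O(\delta^2)$ be the integral of $h_j$ over the square
$p+[0,\delta]^2$. For small $\delta$ the squares with
$p\in\delta\Z^2\cap D_j'$ cover $\supp h_j$. Fix a smooth function
$b\ge0$ with integral $1$ and support in the open unit disc, and
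define
$$
   \Om^\delta:=m_{j,p}\,\rho^{-2}\,b(w/\rho)\,dw_1\wedge dw_2
   \qquad\text{on }U_{j,p},
$$
and $\Om^\delta:=0$ elsewhere. This form is closed. Since
$\delta/\rho$ is constant, $\|\Om^\delta\|$ stays bounded as
$\delta\to0$.

Let $\alpha$ be a 1-form on $M$. A circle $\{w={\rm const}\}$ in
$U_{j,p}$ and a circle $\{x={\rm const}\}$ in $T_j$ with
$x\in p+[0,\delta]^2$ are joined by a linear homotopy of area
$O(\delta)$. By Stokes' theorem, the integrals of $\alpha$ over them
differ by $O(\delta)\|d\alpha\|$. Apply~\eqref{eq:pairing} on $T_j$
and on each $U_{j,p}$, and sum over $j$ and $p$. This gives
$$
   \Bigl|\int_M\alpha\wedge(\Om^\delta-d\lambda_3)\Bigr|
   \le O(\delta)\,\|d\alpha\|\sum_j\int_{D_j}|h_j|.
$$
In particular the left-hand side vanishes for closed $\alpha$, so
$\Om^\delta-d\lambda_3$ is exact. By Lemma~\ref{lem:primitive}, for
all sufficiently small $\delta$ it has a primitive $\beta$ with
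$\|\beta\|<\eps$. The form $\lambda_4:=\lambda_3+\beta$ satisfies
$d\lambda_4=\Om^\delta$ and so has the required properties.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps>0$ be small. Apply Propositions~\ref{prop:forms},
\ref{prop:tubes} and~\ref{prop:separate} in this order, taking $\rho$
so small that $\rho\|f_1\|\le1$. Then
$$
   \|\lambda_1-\lambda\|<\eps\qquad\text{and}\qquad
   \|\lambda_4-\lambda\|<3\eps.
$$
Below, $C$ denotes numerical constants, independent of $\eps$ and of
all choices.
\smallskip

{\bf Step 1: The stable homotopy. }
On $U_i$ consider the closed form $\Delta:=dw_1\wedge dw_2-\om$ and
the maps $r_t(z,w):=(z,tw)$. The image of $r_0$ is a circle, so
$r_0^*\Delta=0$. The homotopy formula then gives $\Delta=d\zeta$ with
$$
   \zeta_{(z,w)}(v):=\int_0^1\Delta_{(z,tw)}
   \bigl((0,w),dr_t(v)\bigr)\,dt.
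$$
By the second property in Proposition~\ref{prop:separate},
$|\zeta|\le C\eps\rho$. Fix a cutoff function $\chi:[0,4]\to[0,1]$
which equals $1$ on $[0,3]$ and $0$ near $4$, with $|\chi'|\le2$. Put
$\eta:=\chi(|w|/\rho)\,\zeta$ on each $U_i$ and $\eta:=0$ elsewhere.
As the $U_i$ are disjoint,
$$
   \|\eta\|\le C\eps\rho\qquad\text{and}\qquad\|d\eta\|\le C\eps.
$$
Define
$$
   \om^t:=\om+t\,d\eta,\qquad \lambda^t:=\lambda_1+tf_1\eta,
   \qquad t\in[0,1].
$$
Since $\eta$ is supported in $W$, where $df_1=0$, we have
$d\lambda^t=f_1\om^t$. Moreover, $\|\om^t-\om\|\le C\eps$ and
$\|\lambda^t-\lambda\|\le(C+1)\eps$. We may assume that $\eps$ was
chosen with $(C+3)\eps\le1/3$. By~\eqref{eq:pos}, the linear path from
$(\om,\lambda)$ to $(\om,\lambda_1)$ and the path $(\om^t,\lambda^t)$
then consist of SHS. Their concatenation, smoothly reparametrized, is
a stable homotopy of $C^0$-size at most $(C+1)\eps$. At its endpoint
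we have
\begin{equation}\label{eq:end}
   \lambda_4\wedge\om^1>0\ \text{ on }M,\qquad
   \om^1=dw_1\wedge dw_2\ \text{ on }\{|w|\le3\rho\}\subset U_i,
\end{equation}
where the inequality again comes from~\eqref{eq:pos}. It remains to
find an open book with $d\pi\wedge\om^1>0$.
\smallskip

{\bf Step 2: The fibration outside the solid tori. }
Let $Y$ be the compact manifold obtained from $M$ by removing all the
sets $\{|w|<\rho\}\subset U_i$. On $Y$ the form $\lambda_4$ is closed.
Add to it a small linear combination of closed forms representing a
basis of $H^1(Y;\R)$, so that the periods become rational and the
inequality in~\eqref{eq:end} survives. A positive multiple of the
result has periods in $2\pi\Z$. It is therefore the differential of a
map
$$
   \theta:Y\to S^1=\R/2\pi\Z\qquad\text{with}\qquad
   d\theta\wedge\om^1>0.
$$

{\bf Step 3: Extension over the solid tori. }
Fix $i$. By~\eqref{eq:end}, on $\{|w|\le3\rho\}\subset U_i$ the
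inequality $d\theta\wedge\om^1>0$ simply says that $\p_z\theta>0$. For
$\rho\le|w|\le3\rho$, let $\nu>0$ be the mean value of $\p_z\theta$
over the circle $\{w={\rm const}\}$. It lies in $(2\pi/\ell_i)\Z$, so
it does not depend on $w$. Thus
$$
   \theta(z,w)=\nu z+\theta(0,w)+F(z,w)
$$
for a smooth real-valued function $F$ on $\{\rho\le|w|\le3\rho\}$.
Replace $F$ by $\tilde\chi(|w|)F$, where the cutoff function
$\tilde\chi$ equals $0$ on $[\rho,2\rho]$ and $1$ near $3\rho$. The
$z$-derivative of the new map is
$(1-\tilde\chi)\nu+\tilde\chi\,\p_z\theta>0$. So we may assume that
$$
   \theta(z,w)=\nu z+\theta(0,w)\qquad\text{for }\rho\le|w|\le2\rho.
$$
Choose a smooth map $S_i:\{|w|\le2\rho\}\to\C$ which has modulus $1$
and argument $\theta(0,w)$ near $|w|=2\rho$, and which has $0$ as a
regular value. We may also require $S_i(w)=w$ near $0\in\R^2=\C$, so
that the binding will be nonempty. On $\{|w|\le2\rho\}\subset U_i$ put
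$$
   s(z,w):=e^{\sqrt{-1}\,\nu z}S_i(w).
$$
Let $B$ be the union, over all $i$, of the zero sets
$(\R/\ell_i\Z)\times S_i^{-1}(0)$ of these maps. Define
$\pi:M\setminus B\to S^1$ by
$$
   \pi:=
   \begin{cases}
      \arg s & \text{on the sets }\{|w|\le2\rho\}\subset U_i,\\
      \theta & \text{elsewhere.}
   \end{cases}
$$
The two formulas agree near $|w|=2\rho$. Since $\p_z\arg s=\nu>0$, we
have $d\pi\wedge\om^1>0$ on all of $M\setminus B$. In particular,
$\pi$ is a submersion.

Near each of its zeros $S_i$ is a local diffeomorphism. Hence $(z,s)$
identifies a neighbourhood of each component of $B$ with the product
of a circle and a small disc, and $\pi$ becomes the angular coordinate
of the disc. We orient the component by $z$ or by $-z$, whichever
makes this identification orientation preserving. Finally, choose a
vector field $X$ on $M\setminus B$ with $d\pi(X)=1$ which near $B$
generates the rotation of these discs. Its flow is complete and
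provides local trivializations of $\pi$. So $\pi$ is a fibration, and
$(B,\pi)$ is an open book supporting $(\om^1,\lambda^1)$.
\end{proof}

\begin{remark}
The sign of $\lambda^1$ on a binding component is the sign of the
corresponding zero of $S_i$. The theorem of~\cite{CV2} makes no
assertion about these signs, and the construction above does not
control them. It therefore gives a new proof neither of Giroux's
theorem, in which all signs are positive, nor of the additional
observation~\cite[Remark 5.4]{CV2} that all signs can be made positive
when $f\ge0$.
\end{remark}

\begin{remark}
Stability is needed only for the homotopy. If $\om$ is any nowhere
vanishing closed 2-form, choose $\lambda$ with $\lambda\wedge\om>0$
and take $W:=M$ and $\lambda_2:=\lambda$. Lemma~\ref{lem:class} is
then trivial. The rest of the construction, with $\lambda_1$ and
$\lambda^t$ omitted, yields a cohomologous form $\om^1$, arbitrarily
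$C^0$-close to $\om$, which is positive on the pages of an open book.
\end{remark}

\end{document}
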